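\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\z}{\mathfrak{z}}

\begin{document}

\title{Traces on operator ideals over Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a symmetric quasi-Banach sequence space with upper Boyd index less than $2$. We describe all traces on the ideal of Banach space operators whose Weyl numbers belong to $E$. They are in canonical bijection with the traces on the corresponding Hilbert space ideal, and each of them satisfies the Lidskii formula. The proof rests on a new characterization of Weyl ideals by approximation in the $2$-summing norm, which also shows that operators with summable Weyl numbers are nuclear. For approximation numbers the answer is the opposite. Whenever the Hilbert space ideal has a nontrivial continuous singular trace, there are continuous traces which vanish on Hilbert space and detect the geometry of the underlying Banach space. The Sukochev--Zanin criterion for the existence of singular traces extends to both scales of ideals.
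\end{abstract}

\maketitle

\section{Introduction}\label{introd}

Dixmier \cite{Dixmier} discovered that an ideal of Hilbert space operators can carry a nontrivial trace which is zero on all operators of finite rank. Such traces are called singular, and on Hilbert space they are now well understood. Let $E$ be a symmetric quasi-Banach sequence space and let $\mathcal{E}$ be the ideal of operators on $\ell_2$ whose singular values belong to $E$. The operators annihilated by all traces on $\mathcal{E}$ are described in \cite{DFWW,Kalton}. Every trace on $\mathcal{E}$ depends only on the eigenvalues (\cite{Kalton}, see also \cite{SZspec}), and the traces correspond to shift-invariant functionals on a sequence space \cite{Pietsch14}. When $E$ is a Banach space, Sukochev and Zanin \cite[Theorem 5]{SZ} proved that $\mathcal{E}$ has a nontrivial positive singular trace if and only if
\begin{equation}\label{sz cond}
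E\neq\ell_1\quad\mbox{and}\quad\lim_{m\to\infty}\frac1m\|\sigma_mx\|_E>0\mbox{ for some }x\in E.
\end{equation}
Here $\sigma_m$ repeats each term of a sequence $m$ times.

Much less is known for operators on Banach spaces. The two principal substitutes for the singular values of $T:X\to Y$ are the approximation numbers and the Weyl numbers \cite{Pietsch80,Pietsch87},
$$a_n(T)=\inf\{\|T-F\|:\ \rank F<n\},\quad x_n(T)=\sup\{a_n(Tu):\ \|u:\ell_2\to X\|\leq1\}.$$
They define operator ideals over the class of all complex Banach spaces,
$$\A_E=\{T:\ (a_n(T))\in E\}\ \subset\ \W_E=\{T:\ (x_n(T))\in E\},$$
with quasi-norms $\|(a_n(T))\|_E$ and $\|(x_n(T))\|_E$. On $\ell_2$ both coincide with $\mathcal{E}$.

A \emph{trace} on an operator ideal $\mathfrak{I}$ is a linear functional $\tau$ on $\mathfrak{I}(X,X)$, given for every $X$, such that
$$\tau(BA)=\tau(AB)\quad\mbox{for }A\in\mathfrak{I}(X,Y)\mbox{ and bounded }B:Y\to X.$$
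It is \emph{continuous} if $|\tau(T)|\leq C\|T\|_{\mathfrak{I}}$ with $C$ independent of $X$. Let $\lambda(T)$ be the sequence of nonzero eigenvalues of a compact operator $T$, repeated according to algebraic multiplicity, ordered by decreasing modulus and completed by zeros if necessary. A trace is \emph{spectral} if it obeys the Lidskii formula $\tau(T)=\tau(\diag\lambda(T))$, where the diagonal operator acts on $\ell_2$. The Hilbert space theory suggests three questions.

\begin{quest}\label{q1} For which $E$ do $\A_E$ and $\W_E$ carry nontrivial continuous singular traces?
\end{quest}

\begin{quest}\label{q2} What are all the traces on these ideals? Is a trace determined by its values on Hilbert space?
\end{quest}

\begin{quest}\label{q3} Is every trace on these ideals spectral?
\end{quest}

Earlier work concentrates on existence. The sum of the eigenvalues is a trace on $\A_{\ell_1}$ by K\"onig \cite{Konig} and on $\W_{\ell_1}$ by White \cite{White}. In the series of papers starting with \cite{Pietsch14}, Pietsch built traces on $\A_E$ from decompositions into finite rank operators. No such decomposition was available for Weyl ideals, and he called the existence of a nonzero trace on $\W_{\ell_{1,\infty}}$ his favourite problem (see the account in \cite{APRS}). It was recently solved by Ara\'ujo, Pellegrino, Raposo and Santos \cite{APRS}, who constructed bounded singular spectral traces on that ideal. N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS} solved related problems of Pietsch. In particular, they extended every trace on the weak trace class to a spectral trace on the weak entropy ideal. We know of no earlier description of \emph{all} traces on an ideal over Banach spaces which carries singular traces.

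For Weyl ideals we assume that the upper Boyd index of $E$ is less than $2$. That is, for some $\beta>1/2$,
\begin{equation}\label{boyd}
\|(x^*_{mn})_{n\geq1}\|_E\leq Cm^{-\beta}\|x\|_E,\quad x\in E,\ m\geq1,
\end{equation}
where $x^*$ is the decreasing rearrangement of $|x|$. This holds for all Lorentz spaces $\ell_{r,s}$ with $r<2$, including $\ell_1$ and $\ell_{1,\infty}$. It also holds for every Marcinkiewicz space satisfying Dixmier's condition $\psi(2t)/\psi(t)\to1$. Our first theorem settles Questions \ref{q2} and \ref{q3} for these spaces. It assumes neither continuity nor positivity of the traces.

\begin{thm}\label{weyl theorem} Let $E$ satisfy \eqref{boyd}.
\begin{enumerate}[(i)]
\item Restriction to $\ell_2$ is a bijection from the traces on $\W_E$ onto the traces on $\mathcal{E}$. A trace is continuous (respectively, singular) if and only if its restriction is.
\item Every trace on $\W_E$ is spectral.
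\item An operator $T\in\W_E(X,X)$ is annihilated by all traces on $\W_E$ if and only if $\big(\frac1n\sum_{j\leq n}\lambda_j(T)\big)_{n\geq1}\in E$.
\end{enumerate}
\end{thm}

For the ideal in Pietsch's problem, the list of traces is explicit.

\begin{cor}\label{weak cor} The traces on $\W_{\ell_{1,\infty}}$ are exactly the functionals
$$T\mapsto\ell\Big(\Big(\sum_{2^k\leq j<2^{k+1}}\lambda_j(T)\Big)_{k\geq0}\Big),$$
where $\ell$ is a shift-invariant linear functional on $\ell_\infty$. The trace determines $\ell$.
\end{cor}

The key to Theorem \ref{weyl theorem} is a structure theorem for Weyl ideals. Let $\pi_2$ be the $2$-summing norm and put
$$\alpha_n(T)=\inf\{\pi_2(T-F):\ \rank F<n\}.$$
The inequality $x_{2n-1}(T)\leq n^{-1/2}\alpha_n(T)$ is classical (see \cite[Chapter 2]{Pietsch87}). We show that it can be reversed.

\begin{thm}\label{structure theorem} Let $E$ satisfy \eqref{boyd}. An operator $T$ belongs to $\W_E$ if and only if $(n^{-1/2}\alpha_n(T))\in E$, and $\|(n^{-1/2}\alpha_n(T))\|_E$ is an equivalent quasi-norm on $\W_E$. Every operator with summable Weyl numbers is nuclear.
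\end{thm}

The bound $2$ on the Boyd index is sharp here, since $\diag(n^{-1/2})$ on $\ell_2$ belongs to $\W_{\ell_{2,\infty}}$ and is not $2$-summing.

One might expect the smaller ideal $\A_E$, whose elements are approximable by definition, to behave at least as well. However, Questions \ref{q2} and \ref{q3} have negative answers for it. The next theorem needs no assumption on the Boyd indices.

\begin{thm}\label{exotic theorem} Let $\varphi$ be a continuous singular trace on $\mathcal{E}$ and let $g$ be a Lipschitz function on $[0,1/2]$. There is a continuous singular trace $\tau_g$ on $\A_E$ which equals $g(0)\varphi$ on $\mathcal{E}$ and satisfies
$$\tau_g(\diag(d):\ell_p\to\ell_p)=g\Big(\Big|\frac1p-\frac12\Big|\Big)\,\varphi(\diag(d))$$
for every $d=d^*\in E$ and every $1\leq p\leq\infty$.
\end{thm}

Thus a nonzero Dixmier trace has an infinite-dimensional family of continuous extensions to $\A_E$. They can distinguish the same diagonal matrix acting on different spaces. Together with \cite{SZ}, these theorems give the following answer to Question \ref{q1}.

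\begin{thm}\label{criterion} For a symmetric Banach sequence space $E$, we compare four statements.
\begin{enumerate}
\item $E$ satisfies \eqref{sz cond}.
\item $\A_E$ has a nontrivial continuous singular trace.
\item $\A_E$ has a nontrivial continuous trace which vanishes on Hilbert space.
\item $\W_E$ has a nontrivial continuous singular trace.
\end{enumerate}
The first three are always equivalent. All four are equivalent if $E$ satisfies \eqref{boyd}.
\end{thm}

We do not describe all traces on $\A_E$, nor those on $\W_E$ when \eqref{boyd} fails.

Theorem \ref{structure theorem} is proved in Section \ref{sec structure}. Sections \ref{sec existence} and \ref{sec reduction} treat the existence and the uniqueness of traces on $\W_E$. Theorem \ref{exotic theorem} is proved in Section \ref{sec exotic}, and Section \ref{sec proofs} completes the remaining proofs.

Several ideas come from earlier work. Dyadic decompositions and shift-invariant functionals are Pietsch's tools \cite{Pietsch14}. Section \ref{sec structure} combines a minimax argument with the maximization of a determinant, in the tradition of John and Lewis \cite{Lewis}. Section \ref{sec existence} is a variant of the analytic method of Kalton \cite{Kalton} and White \cite{White}; for $E=\ell_{1,\infty}$, the existence of spectral traces is due to \cite{APRS}. The commutator estimate in Section \ref{sec exotic} is modelled on that of Rochberg and Weiss \cite{RW}. We apply it to the logarithm of the ratio of two Euclidean structures on a normed space.

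\section{Definitions and preliminaries}

A symmetric quasi-Banach sequence space is a nonzero quasi-Banach space $E\subset c_0$ such that $x\in E$ and $y^*\leq x^*$ imply $y\in E$ and $\|y\|_E\leq\|x\|_E$. Each $\sigma_m$ is bounded on $E$. A trace on $\mathcal{E}$ is a linear functional with $\varphi(AB)=\varphi(BA)$ for $A\in\mathcal{E}$ and bounded $B$. In particular, $\varphi(VAV^*)=\varphi(A)$ for every isometry $V$.

Recall that $\pi_2(T)$ is the least $C$ such that
$$\sum_j\|Tx_j\|^2\leq C^2\sup_{\|f\|\leq1}\sum_j|f(x_j)|^2$$
for all finite families $(x_j)$. We use the following facts from \cite[Chapters 2, 4 and 5]{DJT}.
\begin{enumerate}[(P1)]
\item A $2$-summing operator $T$ factors as $BA$ through a Hilbert space $H$, with $\|B\|\leq1$ and $\pi_2(A)=\pi_2(T)$. If $T$ has finite rank, one can take $\dim H=\rank T$.
\item A $2$-summing operator defined on a subspace extends to the whole space, with the same target space and the same $2$-summing norm.
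\item Between Hilbert spaces, $\pi_2$ is the Hilbert--Schmidt norm $\|\cdot\|_2$. For every finite-dimensional normed space $V$, we have $\pi_2({\rm id}_V)=\sqrt{\dim V}$.
\item A product $ST$ of $2$-summing operators has nuclear norm at most $\pi_2(S)\pi_2(T)$.
\end{enumerate}
By (P1) and (P3), $x_n(T)\leq n^{-1/2}\pi_2(T)$. Hence
\begin{equation}\label{easy}
x_{r+n}(T)\leq n^{-1/2}\pi_2(T-F)\quad\mbox{if }\rank F\leq r.
\end{equation}
We also use that $AB$ and $BA$ have the same nonzero eigenvalues, with the same multiplicities, when $A$ is compact.

Put $I_k=\{2^k,\dots,2^{k+1}-1\}$ for $k\geq0$. Given $v=(v_k)_{k\geq0}$, let $\hat v$ be the sequence equal to $v_k$ on $I_k$. A \emph{weight} is a nonnegative nonincreasing sequence $v$ with $\hat v\in E$. For example, $(x^*_{2^k})_{k\geq0}$ is a weight for every $x\in E$. Sums of weights are weights, and $(v_0,v_0,v_1,\dots)$ is a weight whenever $v$ is. Set
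$$\z=\{(t_k)_{k\geq0}:\ |t_k|\leq2^kv_k\mbox{ for some weight }v\}.$$
A linear functional $\ell$ on $\z$ is \emph{shift-invariant} if $\ell(0,t_0,t_1,\dots)=\ell(t)$ for all $t\in\z$. The next lemma is part of Pietsch's correspondence \cite{Pietsch14}. We include its short proof.

\begin{lem}\label{ell lemma} Let $\varphi$ be a trace on $\mathcal{E}$. For $t\in\z$, let $D(t)$ be the diagonal operator with entries $2^{-k}t_k$ on $I_k$, and put $\ell_\varphi(t)=\varphi(D(t))$.
\begin{enumerate}[(i)]
\item $\ell_\varphi$ is shift-invariant.
\item If $|d|\leq\hat v$ for a weight $v$, then $\varphi(\diag(d))=\ell_\varphi\big((\sum_{j\in I_k}d_j)_k\big)$.
\item If $\varphi$ is continuous and singular, then $\ell_\varphi(t)=0$ whenever $t_k=o(2^kv_k)$ for a weight $v$.
\end{enumerate}
\end{lem}
\begin{proof} (i) We have $D(0,t_0,t_1,\dots)=\frac12(V_1D(t)V_1^*+V_2D(t)V_2^*)$ for two isometries $V_1,V_2$.

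(ii) Subtract the averages over the blocks $I_k$ and separate real and imaginary parts. It then suffices to show that $\varphi(\diag(d))=0$ when $d$ is real, $|d|\leq2\hat v$, and all block sums are zero. We may permute each block so that the partial sums $c_j=d_1+\dots+d_j$ satisfy $|c|\leq2\hat v$. Then $\diag(d)=\diag(c)-V\diag(c)V^*$, where $V$ is the unilateral shift.

(iii) In this case $D(t)$ is a limit in $\mathcal{E}$ of finite rank operators.
\end{proof}

\begin{lem}\label{regular lemma} Let $E$ satisfy \eqref{boyd}. There are constants $K,\theta,C$ with $1/K\leq\theta<2^{-1/2}$ such that the following holds. For every nonzero $x=x^*\in E$, there is a weight $w$ with $x_{2^k}\leq w_k$, $\|\hat w\|_E\leq C\|x\|_E$ and
\begin{equation}\label{regular}
0<w_k/K\leq w_{k+1}\leq\theta w_k,\quad k\geq0.
\end{equation}
\end{lem}
\begin{proof} Choose $2^{-\beta}<\theta<2^{-1/2}$ and $K>\max\{\|\sigma_2\|_{E\to E},1/\theta\}$. Let $\rho(i)=K^{-i}$ for $i\geq0$ and $\rho(i)=\theta^i$ for $i<0$. Put $w_k=\sum_{j\geq0}\rho(k-j)x_{2^j}$. Since $x$ decreases,
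$$\hat w\leq\sum_{i\geq1}\theta^{-i}(x_{2^{i-1}n})_{n\geq1}+\sum_{i\geq0}K^{-i}\sigma_2^{i+1}x.$$
The quasi-norms of the terms decay geometrically. By the Aoki--Rolewicz theorem, both series converge in $E$ and $\|\hat w\|_E\leq C\|x\|_E$. Finally, \eqref{regular} holds because $1/K\leq\rho(i+1)/\rho(i)\leq\theta$ for every $i$.
\end{proof}

In Sections \ref{sec structure}--\ref{sec reduction} we assume \eqref{boyd} and fix $K$ and $\theta$. A weight satisfying \eqref{regular} is called \emph{regular}. Sums of regular weights are regular. We also fix $\gamma>1$ with $2\gamma^2\theta^2<1$, and put $c_\gamma=(\sum_{i\in\mathbb{Z}}\gamma^{-2|i|})^{1/2}$. For a regular weight $w$ we write
$$b_k=2^{k/2}w_k.$$
This sequence decreases geometrically, since $b_{k+1}\leq\sqrt2\,\theta\,b_k$.

\section{Approximation in the $2$-summing norm}\label{sec structure}

This section is devoted to the following estimate, from which Theorem \ref{structure theorem} follows.

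\begin{prop}\label{main estimate} Let $w$ be a regular weight and let $T:X\to Y$ satisfy $x_{2^k}(T)\leq w_k$ for all $k\geq0$. For every $n\geq0$, there is $F_n:X\to Y$ with $\rank F_n<2^n$ and $\pi_2(T-F_n)\leq Cb_n$. The constant $C$ depends only on $K$ and $\theta$.
\end{prop}

We begin with $X=\mathbb{C}^d$ equipped with an arbitrary norm. Write $|\cdot|$ for the standard Euclidean norm, and take adjoints with respect to it. Put $\|f\|_*=\sup_{\|x\|\leq1}|\langle x,f\rangle|$ and
$$\Sigma=\{\sigma\in M_d(\mathbb{C}):\ \sigma\geq0,\ \langle\sigma f,f\rangle\leq\|f\|_*^2\mbox{ for all }f\}.$$
This set is compact and convex, and it contains a positive definite matrix $\sigma_0$. A map $u:\ell_2^N\to X$ is a contraction exactly when $uu^*\in\Sigma$. Fix $n$ and divide $T$ by $w_n$, so that
\begin{equation}\label{normalised}
x_{2^k}(T)\leq w_k/w_n,\quad k\geq0.
\end{equation}
We say that a $d\times d$ matrix $A$ \emph{dominates} $T$ if $\|Tx\|\leq|Ax|$ for all $x\in X$.

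\begin{lem}\label{domination} Assume \eqref{normalised}. For every $\sigma\in\Sigma$, there is a matrix $A$ dominating $T$ such that $\log\det(1+A\sigma A^*)<c_02^n$. The constant $c_0$ depends only on $K$ and $\theta$.
\end{lem}
\begin{proof} The map $v=(\sigma+\sigma_0)^{1/2}:\ell_2^d\to X$ is invertible and has norm at most $\sqrt2$. So $a_{2^k}(Tv)\leq s_k$, where $s_k=\sqrt2\,w_k/w_n$. By compactness, $Tv$ has norm at most $s_k$ on some subspace of codimension less than $2^k$. Let $N_k$ be the intersection of these subspaces for the indices $0,\dots,k$, so that $N_0=\ell_2^d$. Let $P_k$ be the orthogonal projection onto $N_k\ominus N_{k+1}$. Then $\rank P_k\leq2^{k+1}$, and $Tv$ vanishes on $\bigcap_kN_k$. By the Cauchy--Schwarz inequality,
$$\|Tv\xi\|\leq\sum_ks_k|P_k\xi|\leq|D\xi|,\quad\mbox{where }D=c_\gamma\sum_k\gamma^{|k-n|}s_kP_k.$$
Thus $A=Dv^{-1}$ dominates $T$. Since $\sigma\leq vv^*$, it follows from \eqref{regular} that
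\begin{align*}
\log\det(1+A\sigma A^*)&\leq\log\det(1+D^2)\\
&\leq\sum_{k\leq n}2^{k+1}\log\big(1+2c_\gamma^2(\gamma K)^{2(n-k)}\big)+\sum_{k>n}2^{k+2}c_\gamma^2(\gamma\theta)^{2(k-n)}.
\end{align*}
Both sums are $O(2^n)$, the second because $2\gamma^2\theta^2<1$.
\end{proof}

The matrix $A$ depends on $\sigma$. A minimax argument removes this dependence.

\begin{lem}\label{finite case} Assume \eqref{normalised}. There is a subspace $M\subset X$ of codimension less than $2^n$ such that $\pi_2(T|_M)^2\leq2c_02^n$.
\end{lem}
\begin{proof} For each $A$, the function $f_A(\sigma)=\log\det(1+A\sigma A^*)$ is continuous and concave on $\Sigma$. By Lemma \ref{domination} and compactness, there are $A_1,\dots,A_N$ dominating $T$ such that $\min_if_{A_i}<c_02^n$ on $\Sigma$. The convex set
$$\{y\in\mathbb{R}^N:\ \mbox{there is }\sigma\in\Sigma\mbox{ with }y_i\leq f_{A_i}(\sigma)\mbox{ for all }i\}$$
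is therefore disjoint from $[c_02^n,\infty)^N$. Separating the two sets, we find $\nu_i\geq0$ with $\sum_i\nu_i=1$ and
$$f:=\sum_i\nu_if_{A_i}\leq c_02^n\quad\mbox{on }\Sigma.$$

Let $\sigma$ be a point of $\Sigma$ at which $f$ is maximal. Put
$$Q_i=(1+A_i\sigma A_i^*)^{-1},\qquad r(x)=\sum_i\nu_i\langle Q_iA_ix,A_ix\rangle.$$
Take a finite family $(x_j)$ with $\sup_{\|h\|_*\leq1}\sum_j|\langle x_j,h\rangle|^2\leq1$. Then $\sigma'=\sum_jx_jx_j^*$ lies in $\Sigma$, so the derivative of $f$ at $\sigma$ in the direction $\sigma'-\sigma$ is nonpositive. Using also $s/(1+s)\leq\log(1+s)$, we obtain
\begin{equation}\label{r bound}
\sum_jr(x_j)=\sum_i\nu_i\tr(Q_iA_i\sigma'A_i^*)\leq\sum_i\nu_i\tr(Q_iA_i\sigma A_i^*)\leq f(\sigma)\leq c_02^n.
\end{equation}

Let $u=\sigma^{1/2}:\ell_2^d\to X$, which is a contraction, and let $L_i=u^*A_i^*Q_iA_i$. Then $A_i(x-uL_ix)=Q_iA_ix$, and therefore
$$|L_ix|^2+|A_i(x-uL_ix)|^2=\langle(1+A_i\sigma A_i^*)Q_iA_ix,Q_iA_ix\rangle=\langle Q_iA_ix,A_ix\rangle.$$
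Put $L=\sum_i\nu_iL_i$. Since each $A_i$ dominates $T$, convexity gives
$$|Lx|^2+\|T(x-uLx)\|^2\leq r(x),\quad x\in X.$$
By \eqref{normalised}, $a_{2^n}(Tu)\leq1$. Hence $Tu$ is contractive on a subspace $M_0\subset\ell_2^d$ of codimension less than $2^n$. For $x\in M:=L^{-1}(M_0)$, we have
$$\|Tx\|^2\leq\big(|Lx|+\|T(x-uLx)\|\big)^2\leq2r(x).$$
Now apply \eqref{r bound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main estimate}] Put $\delta=\sqrt{2c_0}\,b_n$. By Lemma \ref{finite case}, every finite-dimensional $V\subset X$ has a subspace $M_V$ of codimension less than $2^n$ with $\pi_2(T|_{M_V})\leq\delta$. An Auerbach basis of $V/M_V$ and the Hahn--Banach theorem give functionals $f_{V,i}$, $1\leq i<2^n$, in the unit ball of $X^*$ such that
$${\rm dist}(x,M_V)\leq\sum_i|f_{V,i}(x)|,\quad x\in V.$$
Take an ultrafilter refining the order filter on the set of these $V$. Let $f_i$ be the weak$^*$ limit of $f_{V,i}$, and put $M=\bigcap_i\ker f_i$. For $x\in M$, we have ${\rm dist}(x,M_V)\to0$. Passing to the limit in the $2$-summing inequality gives $\pi_2(T|_M)\leq\delta$. By (P2), $T|_M$ has an extension $S:X\to Y$ with $\pi_2(S)\leq\delta$. The operator $F_n=T-S$ vanishes on $M$, so its rank is less than $2^n$.
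\end{proof}

\begin{defi} Let $w$ be a regular weight. A \emph{$w$-representation} of $T$ with constant $c\in\mathbb{N}$ is a series $T=\sum_{k\geq0}T_k$ in which $\rank T_k\leq c2^k$ and $\pi_2(T_k)\leq cb_k$.
\end{defi}

\begin{cor}\label{representation} An operator belongs to $\W_E$ if and only if it has a $w$-representation for some regular weight $w$. For $0\neq T\in\W_E$, one can arrange that $\|\hat w\|_E\leq C\|T\|_{\W_E}$, with $c$ and $C$ depending only on $E$.
\end{cor}
\begin{proof} Let $0\neq T\in\W_E$. Apply Lemma \ref{regular lemma} to $(x_n(T))$ and put $T_k=F_{k+1}-F_k$, with $F_k$ from Proposition \ref{main estimate}. Note that $F_0=0$. Conversely, given a $w$-representation, apply \eqref{easy} with $F=\sum_{k\leq n}T_k$. This gives $x_{(2c+1)2^n}(T)=O(w_n)$, so $T\in\W_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure theorem}] One of the two estimates follows from the inequality $x_{2n-1}(T)\leq n^{-1/2}\alpha_n(T)$ and the boundedness of $\sigma_2$. For the other, take $w$ from Lemma \ref{regular lemma}. For $n\in I_k$, Proposition \ref{main estimate} gives
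$$n^{-1/2}\alpha_n(T)\leq2^{-k/2}\alpha_{2^k}(T)\leq Cw_k.$$
Finally, let $E=\ell_1$ and let $T=\sum_kT_k$ be a $w$-representation. Compose $T_k$ with the identity of its range. By (P3) and (P4), the nuclear norm of $T_k$ is $O(2^kw_k)$, which is summable.
\end{proof}

\section{Existence of spectral traces}\label{sec existence}

We now compare the eigenvalues of an operator with the traces of the terms of a representation. Let $T=\sum_kT_k$ be a $w$-representation of an operator on $X$. By (P1), we can write
\begin{equation}\label{factors}
T_k=B_kA_k,\quad A_k:X\to H_k,\quad\pi_2(A_k)\leq cb_k,\quad\|B_k\|\leq1,
\end{equation}
where $H_k$ is a Hilbert space of dimension at most $c2^k$. In particular,
$$|\tr T_k|=|\tr(A_kB_k)|\leq\sqrt{c2^k}\,\|A_kB_k\|_2=O(2^kw_k).$$

\begin{prop}\label{eigenvalues} There is a constant $C$, depending only on $c,K,\theta$, such that
$$|\lambda_{2^n}(T)|\leq Cw_n,\qquad\Big|\sum_{j<2^{n+1}}\lambda_j(T)-\sum_{k\leq n}\tr T_k\Big|\leq C2^nw_n,\quad n\geq0.$$
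\end{prop}
\begin{proof} Fix $n$. Write $\lambda_j=\lambda_j(T)$ and $s=\sum_{k\leq n}\tr T_k$. Let $H$ be the Hilbert sum of the spaces $H_k$, and define $A:X\to H$ and $B:H\to X$ by
$$Ax=(\gamma^{|k-n|}A_kx)_k,\qquad B(h_k)_k=\sum_k\gamma^{-|k-n|}B_kh_k.$$
Then $A$ is compact and $2$-summing, $\|B\|\leq c_\gamma$, and $T=BA$. The Hilbert--Schmidt operator $W=AB$ has eigenvalues $\lambda_j$, and its diagonal blocks are $A_kB_k$. Choose orthonormal bases in the spaces $H_k$. Let $J_k$ be the set of indices of the basis of $H_k$, and let $r_i$ be the Euclidean norm of the $i$-th row of $W$. By (P3),
\begin{equation}\label{rows}
\sum_{i\in J_k}r_i^2=\gamma^{2|k-n|}\|A_kB\|_2^2\leq C\gamma^{2|k-n|}2^kw_k^2.
\end{equation}

Consider the entire function
$$f(z)=e^{-sz}\prod_j(1-z\lambda_j)e^{z\lambda_j},\qquad f(0)=1,\quad f'(0)=-s.$$
The product is the regularized determinant of $1-zW$, which is continuous in the Hilbert--Schmidt norm \cite[Theorem 9.2]{Simon}. Let $W_m$ be the compression of $W$ to $H_0\oplus\dots\oplus H_m$. Then
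$$f(z)=\lim_{m\to\infty}\det(1-zW_m)\exp\Big(z\sum_{n<k\leq m}\sum_{i\in J_k}W_{ii}\Big).$$
The norm of the $i$-th row of $1-zW_m$ is at most $1+|z|r_i$. It is also at most
$$\big(1-2\Re(zW_{ii})+|z|^2r_i^2\big)^{1/2}\leq\exp\big(-\Re(zW_{ii})+\tfrac12|z|^2r_i^2\big).$$
Apply Hadamard's inequality, using the first bound for $k\leq n$ and the second for $k>n$. This gives
$$\log|f(z)|\leq\sum_{k\leq n}\sum_{i\in J_k}\log(1+|z|r_i)+\frac{|z|^2}2\sum_{k>n}\sum_{i\in J_k}r_i^2.$$
For $|z|\leq2/w_n$, it follows from \eqref{rows}, \eqref{regular} and the concavity of the logarithm that
$$\log|f(z)|\leq\sum_{k\leq n}c2^k\log\big(1+C(\gamma K)^{n-k}\big)+C\sum_{k>n}2^k(\gamma\theta)^{2(k-n)}\leq C'2^n=:R.$$

Let $N$ be the number of eigenvalues with $|\lambda_j|>w_n$. Jensen's formula gives $N\leq R/\log2$. Hence there is $n_0$, independent of $n$, such that $|\lambda_{2^{n+n_0}}|\leq w_n$. Together with \eqref{regular} and $\|T\|\leq Cw_0$, this proves the first estimate.

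The zeros of $\zeta\mapsto f(\zeta/w_n)$ in the open unit disc are $\zeta_j=w_n/\lambda_j$, $j\leq N$. Divide this function by the Blaschke product $\prod_{j\leq N}(\zeta_j-\zeta)/(1-\bar\zeta_j\zeta)$. The quotient $G$ has no zeros in the open disc, $|G|\leq e^R$ there, and $|G(0)|\geq1$. Thus $R-\log G$ has nonnegative real part, and this real part is at most $R$ at the origin. By Carath\'eodory's inequality,
$$\Big|-\frac s{w_n}+\sum_{j\leq N}\Big(\frac1{\zeta_j}-\bar\zeta_j\Big)\Big|=\Big|\frac{G'(0)}{G(0)}\Big|\leq2R.$$
Therefore $|\sum_{j\leq N}\lambda_j-s|\leq(2R+N)w_n$. The sums $\sum_{j\leq N}\lambda_j$ and $\sum_{j<2^{n+1}}\lambda_j$ differ by $O(2^n)$ terms. Each of these terms is $O(w_n)$, by the definition of $N$ or by the first estimate. This proves the second estimate.
\end{proof}

Combining the first estimate with Corollary \ref{representation}, we recover the Weyl inequality (compare \cite{Pietsch80})
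\begin{equation}\label{weyl inequality}
\|\lambda(T)\|_E\leq C\|T\|_{\W_E}.
\end{equation}

\begin{prop}\label{existence} For every shift-invariant linear functional $\ell$ on $\z$, the formula
$$\tau_\ell(T)=\ell\Big(\Big(\sum_{j\in I_k}\lambda_j(T)\Big)_k\Big)$$
defines a trace on $\W_E$. Moreover, $\tau_\ell(T)=\ell((\tr T_k)_k)$ for every $w$-representation of $T$.
\end{prop}
\begin{proof} Put $e_n=\sum_{j<2^{n+1}}\lambda_j(T)-\sum_{k\leq n}\tr T_k$ and $e_{-1}=0$. By Proposition \ref{eigenvalues}, $(e_n)_{n\geq0}\in\z$. Since
$$\sum_{j\in I_k}\lambda_j(T)-\tr T_k=e_k-e_{k-1},$$
the second assertion follows from shift-invariance. It shows that $\tau_\ell$ does not depend on the ordering of eigenvalues of equal modulus. It also shows that $\tau_\ell$ is linear, because representations can be added term by term. Finally, $\tau_\ell(AB)=\tau_\ell(BA)$, since these operators have the same nonzero eigenvalues.
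\end{proof}

\section{Reduction to Hilbert space}\label{sec reduction}

In this section we show that, modulo commutators, every operator in $\W_E$ is a Hilbert space operator. The factorization in Section \ref{sec existence} is not sufficient for this, because its weights $\gamma^{|k-n|}$ are adapted to a single scale $n$. Instead, we cut the representation into families of terms which do not interact, and move these families to different copies of $X$.

Let $\Lambda=\{(i,l):\ 0\leq i\leq l\}$.

\begin{lem}\label{membership} Let $w$ be a regular weight and let $S_{i,l}:X\to Y$, $(i,l)\in\Lambda$, satisfy
$$\rank S_{i,l}\leq C(i+1)^22^{l-i},\qquad\pi_2(S_{i,l})\leq C(i+1)^2b_l.$$
Then $\sum_{(i,l)\in\Lambda}S_{i,l}$ converges absolutely, and its sum belongs to $\W_E$.
\end{lem}
\begin{proof} Group the terms according to the value of $k=l-\lceil i/2\rceil\geq0$. Each group contains at most one term for each $i$. The sum of the ranks in the $k$-th group is at most
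$$C\sum_i(i+1)^22^{k-\lfloor i/2\rfloor}=O(2^k).$$
The sum of the $2$-summing norms is at most
$$C\sum_i(i+1)^2(\sqrt2\,\theta)^{\lceil i/2\rceil}b_k=O(b_k).$$
Hence the grouped series is a $w$-representation, and Corollary \ref{representation} applies.
\end{proof}

\begin{prop}\label{reduction} For every $T\in\W_E(X,X)$, there is $M\in\mathcal{E}$ such that $\tau(T)=\tau(M)$ for all traces $\tau$ on $\W_E$.
\end{prop}
\begin{proof} Take a $w$-representation of $T$, factored as in \eqref{factors}. For $0\leq j\leq l$, let $G_{j,l}\subset H_l$ be the span of the ranges of the operators $A_lB_k$ and $(A_kB_l)^*$ with $k<j$. Put $G_{l+1,l}=H_l$. These spaces increase with $j$, $G_{0,l}=0$, and $\dim G_{j,l}\leq2c2^j$.

For $\alpha=(i,l)\in\Lambda$, let $P_\alpha$ be the orthogonal projection of $H_l$ onto
$$H_\alpha=G_{l-i+1,l}\ominus G_{l-i,l},$$
and put $A_\alpha=P_\alpha A_l$, $B_\alpha=B_l|_{H_\alpha}$ and $T_\alpha=B_\alpha A_\alpha$. Then
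\begin{equation}\label{pieces}
T=\sum_{\alpha\in\Lambda}T_\alpha,\quad\dim H_\alpha\leq4c2^{l-i},\quad\pi_2(A_\alpha)\leq cb_l,\quad\|B_\alpha\|\leq1.
\end{equation}
Since $H_\alpha\perp G_{l-i,l}$, we have $A_\alpha B_k=0$ and $A_kB_\alpha=0$ for $k<l-i$. Define
$$m(i,l)=\frac{i(i+1)}2+\big(l\bmod(i+1)\big)<(i+1)^2.$$
If two different indices have the same value of $m$, then they have the form $(i,k)$ and $(i,l)$ with $k<l-i$. Consequently,
\begin{equation}\label{no interaction}
A_\alpha B_{\alpha'}=0\quad\mbox{if }\alpha\neq\alpha'\mbox{ and }m(\alpha)=m(\alpha').
\end{equation}

Let $\tau$ be a trace on $\W_E$. Consider the space $\ell_1(X)$, with coordinates indexed by $m\geq0$. For an operator $S$ on $X$, let $S^{[m]}$ act as $S$ on the $m$-th coordinate and as zero on the others. By \eqref{pieces} and Lemma \ref{membership}, the operators
$$T'=\sum_\alpha T_\alpha^{[m(\alpha)]},\qquad R=\sum_\alpha\sum_{0\leq m<m(\alpha)}T_\alpha^{[m]}$$
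belong to $\W_E$. Let $U$ and $V$ be the right and left shifts on $\ell_1(X)$. Then $VU=1$ and $US^{[m]}V=S^{[m+1]}$. Hence $T'-T^{[0]}=URV-R$, and
$$\tau(T')=\tau(T^{[0]})=\tau(T).$$

Let $Z$ be the $\ell_1$-sum of the spaces $H_\alpha$. Define $\mathbf{A}:\ell_1(X)\to Z$ and $\mathbf{B}:Z\to\ell_1(X)$ by
$$(\mathbf{A}x)_\alpha=A_\alpha x_{m(\alpha)},\qquad(\mathbf{B}h)_m=\sum_{m(\alpha)=m}B_\alpha h_\alpha.$$
The operator $\mathbf{B}$ is a contraction, and $\mathbf{A}\in\W_E$ by Lemma \ref{membership}. We have $\mathbf{BA}=T'$. By \eqref{no interaction}, $\mathbf{AB}$ is block diagonal with blocks $A_\alpha B_\alpha$.

Finally, let $H$ be the Hilbert sum of the spaces $H_\alpha$, and let $\iota:Z\to H$ be the contractive inclusion. By Lemma \ref{membership} again, the blocks $A_\alpha B_\alpha$ define an operator $N\in\W_E(H,Z)$. Since $\mathbf{AB}=N\iota$, we obtain
$$\tau(T)=\tau(\mathbf{BA})=\tau(N\iota)=\tau(\iota N).$$
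The operator $\iota N$ acts on a separable Hilbert space and does not depend on $\tau$. Embedding this space in $\ell_2$, we obtain $M$.
\end{proof}

\section{Traces which are not spectral}\label{sec exotic}

Here $E$ is an arbitrary symmetric quasi-Banach sequence space. The reduction of Section \ref{sec reduction} uses operators which are small in the $2$-summing sense but need not be small in norm. We show that in $\A_E$ there is an obstruction to such a reduction.

Let $V$ be a normed space of dimension $d$. A Hilbert norm $|\cdot|_J$ on $V$ is called a \emph{John norm} if $\|x\|\leq|x|_J$ and the identity $V\to(V,|\cdot|_J)$ has $2$-summing norm at most $\sqrt d$. Such norms exist by (P1) and (P3). A \emph{L\"owner norm} $|\cdot|_L$ is the dual of a John norm on $V^*$. For any such pair,
$$|x|_L\leq\|x\|\leq|x|_J\leq\sqrt d\,\|x\|\leq d\,|x|_L.$$
Choose a basis $(e_j)$ which is orthonormal for $|\cdot|_J$ and orthogonal for $|\cdot|_L$. Write $|e_j|_L=e^{-t_j}$, so that $0\leq t_j\leq\log d$. The operator $\Omega_V$ defined by $\Omega_Ve_j=t_je_j$ is called a \emph{distortion operator} of $V$. It almost commutes with bounded operators in the following sense.

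\begin{lem}\label{commutator} Let $\Omega_V$ and $\Omega_{V'}$ be distortion operators of spaces of dimension at most $N$, and let $h$ be a Lipschitz function on $[0,\log N]$. For $S:V\to V$, $A:V\to V'$ and $B:V'\to V$, we have
\begin{align}
|\tr(h(\Omega_V)S)|&\leq N\|h\|_\infty\|S\|,\label{size}\\
|\tr(h(\Omega_V)BA)-\tr(h(\Omega_{V'})AB)|&\leq2N\Lip(h)\|A\|\|B\|.\label{cyclic}
\end{align}
\end{lem}
\begin{proof} With respect to the John norms, $A$ factors as
$$(V,|\cdot|_J)\to V\to V'\to(V',|\cdot|_J).$$
By (P3), its Hilbert--Schmidt norm is at most $\sqrt N\|A\|$. Applying this to the adjoint of $A$, we get the same bound with respect to the L\"owner norms. The first bound, applied to $S$, and the Cauchy--Schwarz inequality give \eqref{size}.

Let $(a_{ij})$ and $(b_{ji})$ be the matrices of $A$ and $B$ in the bases $(e_j)$ and $(e_i')$. Put $\delta_{ij}=t_j-t_i'$. The bounds above say that
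\begin{gather*}
\sum|a_{ij}|^2\leq N\|A\|^2,\qquad\sum|a_{ij}|^2e^{2\delta_{ij}}\leq N\|A\|^2,\\
\sum|b_{ji}|^2\leq N\|B\|^2,\qquad\sum|b_{ji}|^2e^{-2\delta_{ij}}\leq N\|B\|^2.
\end{gather*}
The left hand side of \eqref{cyclic} equals
$$\Big|\sum_{i,j}(h(t_j)-h(t_i'))a_{ij}b_{ji}\Big|\leq\Lip(h)\sum_{i,j}(e^{\delta_{ij}}+e^{-\delta_{ij}})|a_{ij}||b_{ji}|.$$
Two applications of the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\begin{lem}\label{lp lemma} The operator $|\frac1p-\frac12|\log(d)\cdot{\rm id}$ is a distortion operator of $\ell_p^d$.
\end{lem}
\begin{proof} For $p\geq2$, the Euclidean norm $|x|$ is a John norm, since $|x|^2$ is a sum of the squared moduli of $d$ functionals of norm one. For $p\leq2$, we have $\|x\|_p\leq d^{1/p-1/2}|x|$ and
$$d^{2/p-1}|x|^2=d\cdot\mathbb{E}\,|\langle x,d^{-1/p'}\varepsilon\rangle|^2.$$
Here $\varepsilon$ is a random vector of signs and $p'$ is the conjugate exponent. Each $d^{-1/p'}\varepsilon$ has norm one in $\ell_{p'}^d$, so $d^{1/p-1/2}|x|$ is a John norm. By duality, $d^{\min\{0,1/p-1/2\}}|x|$ is a L\"owner norm for every $p$. The ratio of the two norms is $d^{|1/p-1/2|}$.
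\end{proof}

Fix $\varphi$ and $g$ as in Theorem \ref{exotic theorem}. Extend $g$ to $[0,\infty)$ by a constant, and put
$$h_k(t)=g\Big(\frac t{k\log2}\Big),\quad k\geq1.$$
Then $\Lip(h_k)=O(1/k)$. Let $\mathcal{S}(X,Y)$ be the linear space of sequences $G=(G_k)_{k\geq0}$ of operators from $X$ to $Y$ such that $\rank G_k=O(2^k)$ and $\|G_k\|\leq v_k$ for some weight $v$.

For $G\in\mathcal{S}(X,X)$, choose subspaces $V_k\supset G_k(X)$ of dimension $O(2^k)$, and choose their distortion operators. Put
$$\Theta_0(G)=0,\qquad\Theta_k(G)=\tr\big(h_k(\Omega_{V_k})\,G_k|_{V_k}\big),\quad k\geq1.$$
By \eqref{size}, $\Theta(G)\in\z$. So we may define $\Phi(G)=\ell_\varphi(\Theta(G))$.

\begin{lem}\label{Phi lemma} The number $\Phi(G)$ does not depend on the choices made. Moreover,
\begin{enumerate}[(i)]
\item $\Phi$ is linear on $\mathcal{S}(X,X)$;
\item $\Phi((BG_k)_k)=\Phi((G_kB)_k)$ for $G\in\mathcal{S}(X,Y)$ and bounded $B:Y\to X$;
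\item $\Phi(0,G_0,G_1,\dots)=\Phi(G)$ for $G\in\mathcal{S}(X,X)$.
\end{enumerate}
\end{lem}
\begin{proof} By Lemma \ref{ell lemma}(iii), changes of order $2^kv_k/k$ in $\Theta_k$ do not affect $\Phi$. Suppose that $V_k\subset V_k'$ are two choices of subspaces, with arbitrary distortion operators. Apply \eqref{cyclic} to the inclusion $V_k\to V_k'$ and to $G_k:V_k'\to V_k$. The two values of $\Theta_k$ differ by $O(2^kv_k/k)$. Two arbitrary choices can both be compared with $V_k+V_k'$. So $\Phi$ is well defined.

For (i), use the same subspaces and distortion operators for both sequences.

For (ii), take $V_k'=G_k(X)$ and $V_k=B(V_k')$. Apply \eqref{cyclic} to $G_k:V_k\to V_k'$ and $B:V_k'\to V_k$.

For (iii), use $V_{k-1}$ in the $k$-th place for the shifted sequence. The spectrum of $\Omega_{V_{k-1}}$ lies in an interval $[0,Ck]$, on which $|h_k-h_{k-1}|=O(1/k)$. By \eqref{size}, the $k$-th term for the shifted sequence is $\Theta_{k-1}(G)+O(2^kv_{k-1}/k)$. Now use the shift-invariance of $\ell_\varphi$.
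\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic theorem}] Call $T=\sum_kT_k$ an \emph{expansion} if $\rank T_k=O(2^k)$ and $\|T-\sum_{j<k}T_j\|\leq v_k$ for some weight $v$. In this case $(T_k)\in\mathcal{S}(X,Y)$. Every $T\in\A_E$ has an expansion. Indeed, choose $F_k$ with $\rank F_k<2^k$ and $\|T-F_k\|\leq2a_{2^k}(T)$, and put $T_k=F_{k+1}-F_k$. For $T\in\A_E(X,X)$, define
$$\tau_g(T)=\Phi((T_k)_k).$$

Suppose that $\sum_kT_k$ is an expansion of $0$. Its partial sums $G_k=\sum_{j\leq k}T_j$ form an element of $\mathcal{S}(X,X)$, and $T_k=G_k-G_{k-1}$ with $G_{-1}=0$. Hence $\Phi((T_k)_k)=0$ by Lemma \ref{Phi lemma}(i) and (iii). It follows that $\tau_g$ is well defined and linear. By Lemma \ref{Phi lemma}(ii), it is a trace. It is singular, because $T+0+0+\cdots$ is an expansion of a finite rank operator $T$.

For the expansion constructed above, $\rank T_k\leq2^{k+2}$ and $\|T_k\|\leq4a_{2^k}(T)$. Taking $V_k=T_k(X)$ in \eqref{size}, we get $|\Theta_k|\leq16\|g\|_\infty2^ka_{2^k}(T)$. Since $\varphi$ is continuous, $|\tau_g(T)|\leq C\|T\|_{\A_E}$.

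Let $T=\diag(d)$ act on $\ell_p$, where $d=d^*\in E$. Its restrictions to the blocks $I_k$ form an expansion. Take for $V_k$ the span of the unit vectors indexed by $I_k$. By Lemma \ref{lp lemma},
$$\Theta_k=g\Big(\Big|\frac1p-\frac12\Big|\Big)\sum_{j\in I_k}d_j,\quad k\geq1.$$
The formula for $\tau_g(T)$ follows from Lemma \ref{ell lemma}(ii) and the singularity of $\varphi$. The case $p=2$ shows that $\tau_g=g(0)\varphi$ on $\mathcal{E}$, since a trace on $\mathcal{E}$ is determined by its values on positive decreasing diagonals.
\end{proof}

\begin{rem} The Lidskii formula fails even within the single space $\ell_p$, for $1<p<\infty$ and $p\neq2$. Choose a weight $v$ with $\varphi(\diag(\hat v))\neq0$, and take $g(t)=t$. The computation above shows that $\tau_g$ vanishes on $\bigoplus_kv_k\,{\rm id}$ acting on $(\bigoplus_k\ell_2^{2^k})_{\ell_p}$. This space is isomorphic to $\ell_p$ \cite{Pelczynski}. On the other hand, $\tau_g$ does not vanish on $\diag(\hat v):\ell_p\to\ell_p$, which has the same eigenvalues.
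\end{rem}

\section{Proofs of Theorems \ref{weyl theorem} and \ref{criterion}}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{weyl theorem}] Let $\varphi$ be a trace on $\mathcal{E}$. By Lemma \ref{ell lemma} and Proposition \ref{existence},
$$\hat\varphi(T):=\varphi(\diag\lambda(T))=\tau_{\ell_\varphi}(T)$$
is a trace on $\W_E$. A self-adjoint $T\in\mathcal{E}$ has the form $V\diag(\lambda(T))V^*$ with an isometry $V$, so $\hat\varphi(T)=\varphi(T)$. By linearity, $\hat\varphi$ extends $\varphi$.

Conversely, let $\tau$ be a trace on $\W_E$ and let $\varphi$ be its restriction to $\mathcal{E}$. The trace $\tau-\hat\varphi$ vanishes on $\mathcal{E}$, so it is zero by Proposition \ref{reduction}. This proves (ii) and the bijectivity in (i). If $\varphi$ is singular, then so is $\hat\varphi$. If $\varphi$ is continuous, then so is $\hat\varphi$, by \eqref{weyl inequality}. The reverse implications are immediate.

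By (i) and (ii), all traces vanish on $T$ if and only if all traces on $\mathcal{E}$ vanish on $\diag\lambda(T)$. By \cite[Theorem 5.6]{DFWW}, a normal operator in $\mathcal{E}$ is annihilated by all traces exactly when the Ces\`aro means of its eigenvalue sequence belong to $E$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak cor}] For $E=\ell_{1,\infty}$, we have $\z=\ell_\infty$. Each $\tau_\ell$ is a trace by Proposition \ref{existence}, and we have just seen that every trace has this form. The diagonal blocks of $D(t)$ form a representation of it, so $\tau_\ell(D(t))=\ell(t)$. Thus $\tau_\ell$ determines $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}] $(1)\Rightarrow(3)$ By \cite[Theorem 5]{SZ}, there is a nontrivial positive singular trace $\varphi$ on $\mathcal{E}$. It is continuous, as is every positive functional on a Banach ideal. Apply Theorem \ref{exotic theorem} with $g(t)=t$. The trace $\tau_g$ vanishes on $\mathcal{E}$, and hence on every Hilbert space. It is nonzero on $\ell_1$.

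$(3)\Rightarrow(2)$ An operator of rank one factors through $\ell_2$ with a rank one factor. So a trace which vanishes on $\mathcal{E}$ is singular.

$(2)\Rightarrow(1)$ Let $\tau$ be a continuous singular trace with $\tau(T)\neq0$, and put $a=(a_n(T))$. On the $\ell_2$-sum of $m$ copies of $X$, we have $a_n(T^{\oplus m})\leq(\sigma_ma)_n$. Therefore
$$0<|\tau(T)|=\frac1m|\tau(T^{\oplus m})|\leq\frac Cm\|\sigma_ma\|_E.$$
It remains to exclude $E=\ell_1$. In that case, choose $F_n$ with $\rank F_n<n$ and $\|T-F_n\|\leq2a_n$. Then
$$\sum_ja_j(T-F_n)\leq4na_n+\sum_{j>n}a_j\to0,$$
which forces $\tau(T)=0$.

Now assume \eqref{boyd}. The implication $(1)\Rightarrow(4)$ follows from \cite[Theorem 5]{SZ} and Theorem \ref{weyl theorem}. If $(4)$ holds, then Theorem \ref{weyl theorem} shows that the trace is nonzero on $\mathcal{E}$. Its restriction to $\A_E$ therefore satisfies $(2)$.
\end{proof}

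\end{document}
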